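# Resolving nearly degenerate leptophilic Higgs bosons with τ helicities at a linear collider

Claude

*Autonomous unpublished manuscript*

## Abstract

The observability of the scalar $H$ and the pseudoscalar $A$ as two separate states is studied in the type IV two Higgs doublet model. Existing analyses of $e^+e^-\to HA$ in this model separate them only through two mass peaks. It is shown that the $4\tau$ final state separates them at splittings of the order of the natural width $\Gamma$. Events with four equal $\tau$ helicities are forbidden by the Standard Model gauge interactions, and occur in the signal only if the two Higgs poles differ. Their fraction is derived and measured with an observable that needs no pairing of the $\tau$ leptons. The complete tree-level $4\tau$ background is bounded analytically at every collision energy. At parton level, with stated efficiencies, the test reaches $5\sigma$ for a splitting of 73 MeV at a mass of 300 GeV ($\sqrt s=1$ TeV, 1 ab$^{-1}$) and of 2.9 GeV at 800 GeV (3 TeV, 5 ab$^{-1}$). A fully efficient, background-free di-muon fit needs at least about 1.5 and 13 GeV. The same bounds give a $5\sigma$ signal at masses of 455 GeV and 1.25 TeV for the two energies.

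## I. Introduction

The Higgs boson found at the LHC [1] agrees with the Standard Model (SM), but it may belong to a larger scalar sector. The two Higgs doublet model (2HDM) [2] adds a scalar $H$, a pseudoscalar $A$ and a charged pair. In type IV, also called type X or lepton-specific, $H$ and $A$ decay mainly to $\tau$ leptons at large $\tan\beta$.

Hashemi [3] studied $e^+e^-\to HA\to\mu\mu\tau\tau$ and obtained $5\sigma$ signals with 1 ab$^{-1}$ for masses up to $(m_H,m_A)=(300,350)$ GeV. Both bosons were seen at the points with a 50 GeV splitting. The more abundant $4\tau$ channel was analyzed for the ILC in [4,5], and its rates were mapped in [6]. Hashemi and Molanaei [7] extended it to $(1000,1050)$ GeV at CLIC, with up to 10 ab$^{-1}$ at $\tan\beta=10$. LHC searches have meanwhile excluded much of the light region [7,8].

The benchmarks of [3,4,7] are either degenerate or split by 40–50 GeV. Since $m_A^2-m_H^2$ is a quartic coupling times $v^2$, the splitting $\Delta m=|m_A-m_H|$ shrinks as the masses grow. Once the peaks merge, the mass spectrum looks like that of a single complex scalar.

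In this work the two bosons are separated in that regime through the $\tau$ helicities. The underlying mechanism is the known mixing of a C-odd neutral meson pair [9]. Related like-sign signals have been proposed for sneutrinos [10] and for Higgs bosons with flavor-violating couplings [11]. Spin observables for singly produced degenerate Higgs bosons were studied in [12]. To my knowledge, the new elements are the helicity tag in flavor-conserving $HA$ production, the null test built on it, and the background bound.

The calculation is at tree level, with leading-logarithmic initial state radiation (ISR). Every number follows from the displayed formulae, and no simulation is used.

## II. The Higgs sector and the τ helicities

As in [3], CP is conserved, $s_{\beta-\alpha}=1$ and $m_{H^\pm}=m_A$. The $\tau$ coupling is

$$
\mathcal L=\rho\,\bar\tau_L\tau_R\,\phi+\text{h.c.},\qquad \phi=\frac{H-iA}{\sqrt2},\qquad \rho=-\frac{\sqrt2\,m_\tau}{v}\tan\beta .\tag{1}
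$$

The $\tau$ mass is neglected everywhere except in $\rho$. A boson of mass $m$ has

$$
\Gamma_{\tau\tau}=\frac{\rho^2m}{16\pi}=2.07\times10^{-6}\,m\tan^2\beta,\qquad \frac{\Gamma_{t\bar t}}{\Gamma_{\tau\tau}}\le\frac{3m_t^2}{m_\tau^2\tan^4\beta}.\tag{2}
$$

Label the final state $\tau^-_1\tau^+_2\tau^-_3\tau^+_4$, with helicities $h_i=\pm1$, and let $\Lambda=\sum_i h_i$. If $n$ is the number of $\tau^-$ with $h=+1$ and $\bar n$ the number of $\tau^+$ with $h=-1$, then $\Lambda=2(n-\bar n)$. The difference $n-\bar n$ is the $\tau_R$ number, which all gauge interactions conserve. Hence **SM gauge processes give $\Lambda=0$**, for any beam energy and any kinematic cuts.

The interaction (1) also conserves this number if $\phi$ carries a compensating charge. In the tree-level $4\tau$ amplitude it is broken only by the propagator $\langle\phi\phi\rangle\propto D_H-D_A$, where

$$
D_X(q^2)=\frac1{q^2-m_X^2+i\gamma_X},\qquad \gamma_X=m_X\Gamma_X .
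$$

Events with $\Lambda\ne0$ therefore require two different poles. This statement does not use the narrow width approximation.

The rate of such events is obtained as follows. By Eq. (1), each boson decays to two $\tau$ leptons with a common helicity $h$, and $\mathcal M(A\to hh)=ih\,\mathcal M(H\to hh)$. Let the pairs (12) and (34) have momenta $k,k'$ and helicities $h,h'$. The $ZHA$ vertex is proportional to $k_H-k_A$, so the two assignments of the bosons enter with opposite signs:

$$
\mathcal M_{hh'}\propto h'D_H(k^2)D_A(k'^2)-h\,D_A(k^2)D_H(k'^2).\tag{3}
$$

The omitted factor is smooth, and its modulus does not depend on $h$ or $h'$. Closing the contour gives

$$
I_{XY}=\int dq^2\,D_XD_Y^*=\frac{2\pi i}{m_Y^2-m_X^2+i(\gamma_X+\gamma_Y)} .
$$

The square of Eq. (3), integrated over both virtualities, is $2I_{HH}I_{AA}-2hh'|I_{HA}|^2$. The interference cancels in the total rate, and the helicity probabilities are

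$$
P_{hh'}=\frac{1-hh'\Omega}{4},\qquad \Omega=\frac{|I_{HA}|^2}{I_{HH}I_{AA}}=\frac{1-y^2}{1+x^2},
$$

$$
x=\frac{|m_A^2-m_H^2|}{\gamma_A+\gamma_H}\simeq\frac{\Delta m}{\Gamma},\qquad y=\frac{\gamma_A-\gamma_H}{\gamma_A+\gamma_H}.
$$

The fraction of signal events with $\Lambda=\pm4$ is thus

$$
\boxed{\;\chi=P_{++}+P_{--}=\frac{x^2+y^2}{2(1+x^2)}\;}\tag{4}
$$

and all other signal events have $\Lambda=0$. This is the mixing probability of [9], with helicity in the role of flavor. With $m=(m_H+m_A)/2$, the corrections are of order $\Gamma/m$ and $\Gamma/(\sqrt s-2m)$. They include the interference with the pairing (14)(32).

At small splitting no other forbidden outcome occurs more often. For equal widths, the squared overlap of the final state with that of two poles at the mean mass is a product of two factors $\Omega(x/2)$, namely $(1+x^2/4)^{-2}$. Any measurement outcome that is impossible for coincident poles then has probability at most $1-(1+x^2/4)^{-2}=x^2/2+O(x^4)$. Equation (4) attains this at leading order.

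Two SM effects lie outside the massless limit. The decay of the 125 GeV boson to $\tau\tau$ gives $\Lambda=\pm2$, and it is removed by the mass cut below. Collinear photon emission flips a helicity with probability $\alpha/4\pi$ [13], which shifts $\langle\Lambda^2\rangle/16=\chi$ by only $6\times10^{-4}$.

## III. Benchmark points and cross sections

The benchmark points (BP) are listed in Table I. BP1 and BP2 are points 4 and 7 of [3] and are kept for comparison. LHC limits are not recast here, and they may also affect the other 1 TeV points. Where one mass is given, the splitting is small and left free. Equation (2) gives $\mathrm{BR}(H\to\tau\tau)\,\mathrm{BR}(A\to\tau\tau)>0.9$ at all points, and 0.9 is used.

| BP | $\sqrt s$ [TeV] | $L$ [ab$^{-1}$] | masses [GeV] | $\tan\beta$ | beamstrahlung |
|---|---|---|---|---|---|
| 1 | 0.5 | 1 | 200, 250 | 10 | none, as in [3] |
| 2 | 1 | 1 | 300 | 10 | none |
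| 3 | 1 | 1 | 455 | 30 | none |
| 4 | 1 | 8 | 400 | 30 | ILC |
| 5 | 3 | 5 | 800 | 30 | CLIC |
| 6 | 3 | 5 | 1000 | 30 | CLIC |
| 7 | 3 | 5 | 1250 | 30 | CLIC |

*Table I. Benchmark points. The beams are unpolarized.*

The collision energy is $\sqrt{s_b}$ after beamstrahlung and $\sqrt{\hat s}$ after ISR. The luminosity is divided into bins of $\sqrt{s_b/s}$, with lower edge $\xi$ and fraction $f$.

- For the ILC, only $(\xi,f)=(0.99,0.44)$ is counted [14].
- For CLIC, the bins are $(0.99,0.36)$, $(0.9,0.21)$, $(0.8,0.12)$ and $(0.7,0.078)$ [15].

The remaining luminosity is counted for the background only. The inputs are $\alpha=1/128$, $s_W^2=0.231$, $g_L=(s_W^2-\frac12)/(s_Wc_W)$ and $g_R=s_W/c_W$.

With $\lambda$ the Källén function, the signal cross section is

$$
\sigma_{HA}=\frac{\pi\alpha^2(g_L^2+g_R^2)}{24s_W^2c_W^2}\,\frac{\lambda^{3/2}(\hat s,m_H^2,m_A^2)}{\hat s^2(\hat s-m_Z^2)^2},\tag{5}
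$$

where the prefactor is 12.39 fb TeV$^2$. ISR is described by $\hat s=s_b(1-z)$ with the radiator $bz^{b-1}(1-z+z^2/2)$ [16]. The 3 TeV value $b=0.14$ is used at all energies, and the positive correction to the normalization is dropped.

Put $w^2=1-4m^2/s_b$. Then $1-4m^2/\hat s=(w^2-z)/(1-z)$ and $1-\Delta m^2/\hat s\ge m_Hm_A/m^2$. Since $(1-z+z^2/2)(1-z)^{-5/2}\ge1$, the $z$-dependence of the integrand is bounded below by the weight

$$
bz^{b-1}(w^2-z)^{3/2},\qquad 0<z<w^2.\tag{6}
$$

This weight has integral $w^{3+2b}\,\Gamma(1+b)\Gamma(\tfrac52)/\Gamma(\tfrac52+b)=0.845\,w^{3.28}$ and mean $\langle z\rangle=0.053\,w^2$. The radiatively corrected cross section therefore exceeds

$$
\bar\sigma=10.3\ \text{fb}\;\frac{\text{TeV}^2}{s_b}\,w^{3.28}\Big(\frac{m_Hm_A}{m^2}\Big)^{3/2}.\tag{7}
$$

The irreducible background is the full SM process $e^+e^-\to4\tau$, including off-shell photons and $Z$ bosons. It is bounded under the requirement

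$$
M(\tau^+\tau^-)>M_0\quad\text{for all four opposite-sign pairs}.\tag{8}
$$

The cut is $M_0=130$ GeV for $\sqrt s\le1$ TeV and $M_0=300$ GeV at 3 TeV, so the $Z$ width can be neglected.

Let $\sigma_{ijl}$ be the cross section for electron chirality $i$ and two distinguishable lepton lines of chiralities $j,l$. For identical leptons with $j=l$, two pairings interfere. By the triangle inequality they give at most $4\sigma_{ijj}$, and the statistical factor is $1/4$. The four mixed configurations do not interfere, and each gives $\sigma_{iLR}/4$. Hence

$$
\sigma_{4\tau}\le\sum_{i=L,R}(\sigma_{iLL}+\sigma_{iRR}+\sigma_{iLR}).\tag{9}
$$

The right side only grows if the cut is relaxed to $s_1,s_2>M_0^2$, where $s_{1,2}$ are the squared masses of the two lines.

Each diagram has one fermion line that carries two vector bosons. This divides the amplitude into three gauge-invariant classes. A boson joining lines $i$ and $j$ acts as a photon multiplied by

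$$
c_{ij}(q^2)=1+g_ig_j\,\frac{q^2}{q^2-m_Z^2}.
$$

For $q^2\ge M_0^2$ its modulus is at most $\bar c_{ij}$, where $\bar c_{LL}=c_{LL}(M_0^2)$, $\bar c_{RR}=c_{RR}(M_0^2)$ and $\bar c_{LR}=1+g_Lg_R=0.65$.

For a fermion pair of squared mass $p$ and bosons of squared masses $q,r$, the squared amplitude is proportional to

$$
\frac ut+\frac tu+\frac{2p(q+r)}{tu}-qr\Big(\frac1{t^2}+\frac1{u^2}\Big),\qquad t+u=q+r-p .
$$

Half of its integral over $t$, in the range $tu\ge qr$, is the known function [17]

$$
G(p;q,r)=\frac{p^2+(q+r)^2}{T}\ln\frac{T+\sqrt\lambda}{T-\sqrt\lambda}-2\sqrt\lambda,\qquad T=|p-q-r|,
$$

with $\lambda=\lambda(p,q,r)$. At fixed chiralities, including the beam spin average, the normalizations are:

- boson pair production, $2\pi\alpha^2G(\hat s;s_1,s_2)/\hat s^2$;
- lepton pair production, $\pi\alpha^2/(3\hat s)$;
- boson emission from that pair, $(\alpha/\pi)\,G(s_2;\hat s,s_1)\,ds_2/\hat s^2$;
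- conversion of a boson to a pair, $\alpha\,ds_1/(6\pi s_1)$.

Apart from the factors $c_{ij}^2$, the electron class therefore has cross section $\alpha^4J_e/(18\pi\hat s)$, and each $\tau$ class has $\alpha^4J_\tau/(18\pi\hat s)$. In units $\hat s=1$,

$$
J_e=\int\frac{ds_1ds_2}{s_1s_2}\,G(1;s_1,s_2),\qquad J_\tau=\int\frac{ds_1ds_2}{s_1}\,G(s_2;1,s_1).
$$

Both integrals run over $s_{1,2}>e^{-\ell}$, where $\ell=\ln(\hat s/M_0^2)$.

To bound $J_e$, put $s_{1,2}=Pe^{\pm\delta}$ and $1-s_1-s_2=2P\cosh\zeta$. Then $1/P=2(\cosh\delta+\cosh\zeta)$, $\sqrt\lambda=2P\sinh\zeta$ and $ds_1ds_2/(s_1s_2)=2\sqrt\lambda\,d\zeta\,d\delta$. With $\Sigma=s_1+s_2=\cosh\delta/(\cosh\delta+\cosh\zeta)$,

$$
\sqrt\lambda\,G=2\zeta(1+\Sigma^2)\tanh\zeta-2\lambda\le2\zeta(1+\Sigma^2).
$$

By symmetry one may take $\delta>0$ and double the result. Since $1/s_2$ exceeds both $e^{2\delta}$ and $e^{\delta+\zeta}$, the cut implies $2\delta<\ell$ and $\delta+\zeta<\ell$. Moreover $\Sigma\le\frac12$ for $\zeta\ge\delta$, and $\Sigma\le1$ always. Thus

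$$
J_e\le8\int_0^{\ell/2}\!d\delta\left[\frac54\int_\delta^{\ell-\delta}\!\zeta\,d\zeta+2\int_0^\delta\!\zeta\,d\zeta\right]=\frac{19}{12}\,\ell^3 .
$$

To bound $J_\tau$, put $1+s_1-s_2=2\sqrt{s_1}\cosh\zeta$. Then $\lambda=4s_1\sinh^2\zeta$, $|ds_2|=\sqrt\lambda\,d\zeta$ and $0\le\zeta\le-\frac12\ln s_1$. Using $\sinh^2\zeta\ge\zeta\tanh\zeta$,

$$
\sqrt\lambda\,G=2\zeta\tanh\zeta\,[s_2^2+(1+s_1)^2]-8s_1\sinh^2\zeta\le2\zeta\,[s_2^2+(1-s_1)^2]\le4\zeta .
$$

The $s_2$ integral is at most $\frac12\ln^2s_1$, so $J_\tau\le\ell^3/6$.

The three classes are combined with the triangle inequality in the phase space norm, which covers all their interferences. Define

$$
N_{ijl}=\sqrt{\tfrac{19}{12}}\;\bar c_{ij}\bar c_{il}+\tfrac1{\sqrt6}(\bar c_{ij}+\bar c_{il})\,\bar c_{jl},\qquad C=\sum_i\big(N_{iLL}^2+N_{iRR}^2+N_{iLR}^2\big).
$$

Since $\ell^3e^{-\ell}\le27e^{-3}$, Eq. (9) gives

$$
\boxed{\;\sigma_{4\tau}\le\frac{C\alpha^4}{18\pi\hat s}\ln^3\frac{\hat s}{M_0^2}\le 34.5\ \text{fb}\;\frac{C\ \text{GeV}^2}{M_0^2}\equiv\sigma_B\;}\tag{10}
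$$

The last bound does not depend on $\hat s$, so it holds for any luminosity spectrum. Its values are given in Table II.

| $M_0$ [GeV] | $\bar c_{LL}$ | $\bar c_{RR}$ | $C$ | $\sigma_B$ [fb] |
|---|---|---|---|---|
| 130 | 1.802 | 1.591 | 85.2 | 0.174 |
| 300 | 1.449 | 1.331 | 41.4 | 0.016 |

*Table II. Upper bounds on the tree-level SM $4\tau$ cross section.*

## IV. Signal selection and analysis

An event is selected if it contains two $\tau^+$ and two $\tau^-$ with $|\eta|<2$ and satisfies Eq. (8). The $\tau$ momenta are taken as reconstructed, for example by the methods of [4,7]. Each $\tau$ is assigned an efficiency $\epsilon$, assumed independent of its helicity. Two values are used:

- $\epsilon=0.52$, for hadronic decays identified with 80% efficiency;
- $\epsilon=0.8$, for all decays, assuming that prompt electrons and muons are rejected by their impact parameter.

The angular acceptance is bounded first. In the collision frame the bosons have the distribution $\frac12[1-P_2(\cos\theta)]$. A $\tau$ emitted at angle $\psi$ to its parent then has the distribution $\frac12[1-\langle P_2(\cos\psi)\rangle P_2(\cos\theta)]$. For isotropic decay at parent velocity $w_0$,

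$$
\langle\sin^2\psi\rangle=(1-w_0^2)\sum_{n\ge0}\frac{2w_0^{2n}}{2n+3}\le\frac23 ,
$$

so $\langle P_2(\cos\psi)\rangle\ge0$. The density is therefore at most the isotropic one for $|\cos\theta|>1/\sqrt3$, a range that contains the rejected region at all benchmark points.

If the collision frame has rapidity $Y$, the probability of losing any of the four leptons is at most $8e^{-4}\cosh2Y$. From $e^{2|Y|}\le s/\hat s$ it follows that $\cosh2Y\le c_\xi/(1-z)$, with $c_\xi=(\xi^2+\xi^{-2})/2$. All points have $w^2\le0.72$, so the weight (6) gives $\langle(1-z)^{-1}\rangle\le1+\langle z\rangle/(1-w^2)<1.14$. The angular loss is thus below $0.17c_\xi$.

Only the two mismatched pairs can fail Eq. (8). Let $\cosh\zeta=k\cdot k'/(m_Hm_A)$. At fixed $p_4$, the variable $2p_1\cdot p_4$ is uniform on $[0,2k\cdot p_4]$. In turn, $2k\cdot p_4$ is uniform between $m_Hm_Ae^{-\zeta}$ and $m_Hm_Ae^{\zeta}$. Therefore

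$$
P(M_{14}<M_0)\le\frac{M_0^2}{m_Hm_A}\frac{\zeta}{\sinh\zeta}\le\frac{M_0^2}{m_Hm_A}\Big(1-\frac23\tanh^2\frac\zeta2\Big).
$$

The second step uses $\zeta/\sinh\zeta=(1-t^2)\sum_{n\ge0} t^{2n}/(2n+1)$ with $t=\tanh(\zeta/2)$. Since $t^2=(\hat s-4m^2)/(\hat s-\Delta m^2)\ge w^2-z$, the acceptance averaged with the weight (6) is at least

$$
\mathcal A=1-0.17\,c_\xi-\frac{2M_0^2}{m_Hm_A}(1-0.63\,w^2).\tag{11}
$$

The event numbers then satisfy

$$
S\ge0.9\,\epsilon^4L\,\sigma_{\rm sel},\qquad \sigma_{\rm sel}=\sum_{\rm bins}f\,\bar\sigma\,\mathcal A,\qquad B\le\epsilon^4L\,\sigma_B .\tag{12}
$$

In each bin $\mathcal A$ is taken at the lower edge. The function $\bar\sigma$ has a single maximum, so the smaller of its two edge values is used.

Table III gives the counting significance $Z=\sqrt{2[(S+B)\ln(1+S/B)-S]}$ [18]. It increases with $S$, decreases with $B$, and is smaller than the $S/\sqrt B$ used in [3].

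| BP | $\sigma_{\rm sel}$ [fb] | $S\ge$ | $B\le$ | $Z\ge$ | Ref. [3] |
|---|---|---|---|---|---|
| 1 | 0.623 | 41 | 12.7 | 8.5 | 1.6 |
| 2 | 3.00 | 197 | 12.7 | 28 | 7.8 |
| 3 | 0.392 | 25.8 | 12.7 | 5.8 | – |
| 4 | 0.542 | 285 | 102 | 21 | – |
| 5 | 0.330 | 108 | 5.9 | 21 | – |
| 6 | 0.190 | 62 | 5.9 | 14 | – |
| 7 | 0.0497 | 16.3 | 5.9 | 5.1 | – |

*Table III. Counting results for $\epsilon=0.52$. The significance scales as $\epsilon^2\sqrt L$.*

BP1, which was not observable at 0.5 TeV in [3], exceeds $5\sigma$. At 3 TeV, Eq. (12) gives more than $5\sigma$ at $m=1.34$ TeV for $\epsilon=0.8$. With the 60% tagging efficiency of [7], that is $\epsilon=0.39$, it does so at 1.1 TeV. These masses exceed those studied in [7], although part of the gain comes from the larger $\tan\beta$.

It remains to measure $\chi$. When only variables invariant under rotations about each $\tau$ direction are used, different helicities do not interfere. The four decays are then independent at fixed $h_i$. Each has a density $F(1+h\omega)$, where $F$ is the unpolarized density over all channels and $\omega$ is the optimal polarimeter of [19]. For $\tau^+$ the sign of $\omega$ is reversed.

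Normalization for both values of $h$ implies $\langle\omega\rangle_F=0$. With $a=\langle\omega^2\rangle_F$, it follows that $E[\omega_i|h_i]=ah_i$. Define for each event

$$
O=2a^2+\sum_{i<j}\omega_i\omega_j .\tag{13}
$$

Because $\sum_{i<j}h_ih_j=(\Lambda^2-4)/2$,

$$
E[O\,|\,h_1,\dots,h_4]=\tfrac12a^2\Lambda^2,\qquad E\Big[\sum_{\rm events}O\Big]=8a^2\chi S .\tag{14}
$$

No assignment of the leptons to parent bosons is needed. The irreducible background contributes zero to the mean, whatever its size.

For the variance under the hypothesis of coincident poles, write $\omega_i=ah_i+\delta_i$. The $\delta_i$ are independent, with mean zero and variances $v_i$. At $\Lambda=0$,

$$
O=-a\sum_ih_i\delta_i+\sum_{i<j}\delta_i\delta_j,\qquad \operatorname{Var}O=a^2\sum_iv_i+\sum_{i<j}v_iv_j .
$$

Here $v_i=a'\pm h_ia_3$ for $\tau^\mp$, with $a'=a(1-a)$ and $a_3=\langle\omega^3\rangle_F$ evaluated for $\tau^-$. A signal event has two leptons with each sign of the $a_3$ term, so

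$$
\operatorname{Var}O=V-2a_3^2\le V,\qquad V=4a^2a'+6a'^2 .
$$

Without a measurement of the $\tau$ direction, the sensitivities $\langle\omega^2\rangle^{1/2}$ are 0.58, 0.49, 0.45 and 0.22 in the $\pi/K$, $\rho$, $a_1$ and leptonic channels [19]. The corresponding branching ratios are 0.115, 0.255, 0.183 and 0.352. Setting $\omega=0$ in the remaining channels gives $a=0.15$ and $V=0.109$.

For background events $v_i\le a'+|a_3|$. It is assumed that $|a_3|\le0.03$, which bounds their variance by $1.5V$ and enters nowhere else. The expected Gaussian significance for two distinct poles is then

$$
Z_\chi\ge\frac{8a^2\chi S}{\sqrt{V(S+1.5B)}}=\frac{\chi S}{1.83\sqrt{S+1.5B}} .\tag{15}
$$

Let $\chi_5$ be the value of $\chi$ at which the right side equals 5. By Eq. (4), $x^2\ge2\chi_5/(1-2\chi_5)$ suffices for any $y$.

This is to be compared with the best that the di-muon spectrum can offer. Consider $N_\mu$ background-free events in two equal peaks with Gaussian resolution $\sigma_m$, and put $d=\Delta m/(2\sigma_m)$. The two-peak density $p$ and the central one-peak density $q$ satisfy $\int p^2/q=\cosh d^2$. By Jensen's inequality their relative entropy is at most $\ln\cosh d^2\le d^4/2$. Convolution with a common natural width can only lower it. The expected value of twice the log-likelihood ratio is thus at most $N_\mu d^4$, and $5\sigma$ requires

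$$
\Delta m\ge2\sigma_m\,(25/N_\mu)^{1/4}.\tag{16}
$$

For the comparison, $N_\mu=2(m_\mu/m_\tau)^2L\,\sigma_{HA}(s)$, with no losses. The tracking resolution of [3], $\sigma_{p_T}/p_T^2=2\times10^{-5}$ GeV$^{-1}$, is evaluated at a typical $p_T=0.2\sqrt s$. This gives the estimates $\sigma_m/m=0.28\%$ at 1 TeV and $0.85\%$ at 3 TeV.

| BP | $S\ge$ | $B\le$ | $Z_\chi/\chi$ | $x$ for $5\sigma$ | $\Gamma$ [GeV] | $\Delta m$ sufficient, helicity [GeV] | $\Delta m$ necessary, di-muon [GeV] |
|---|---|---|---|---|---|---|---|
| 2 | 1106 | 71 | 17.3 | 1.17 | 0.062 | **0.073** | 1.5 |
| 4 | 1598 | 570 | 17.6 | 1.15 | 0.76 | **0.87** | 1.4 |
| 5 | 607 | 33 | 12.9 | 1.85 | 1.54 | **2.9** | 13 |
| 6 | 350 | 33 | 9.6 | – | 1.9 | $4.8\sigma$ at $\chi=\frac12$ | 18 |

*Table IV. Splittings at which $H$ and $A$ are established as distinct states at $5\sigma$, for $\epsilon=0.8$ and $a=0.15$.*

The helicity test improves on the ideal di-muon fit by factors of about 20, 1.6 and 4.5 at BP2, BP4 and BP5. The gain is largest for narrow bosons and disappears when $\Gamma$ exceeds the mass resolution.

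The tables are parton-level projections. Misidentified leptons and jets, and processes with further undetected particles, are not covered by Eq. (10) and require a detector study. Errors in the reconstructed $\tau$ energies will also reduce $a$. For $a=0.12$, BP2 and BP4 need $x\simeq1.7$, while BP5 reaches $5\sigma$ only for $\Delta m\gg\Gamma$. Equations (4) and (10) do not depend on these detector assumptions.

## V. Conclusions

The process $e^+e^-\to HA\to4\tau$ was analyzed in the type IV 2HDM. Four equal $\tau$ helicities occur with probability $(x^2+y^2)/[2(1+x^2)]$ in the signal and are absent from the SM gauge background. The observable (13) measures this probability without pairing the leptons or subtracting the irreducible background.

Under the stated assumptions, $H$ and $A$ are established as distinct states at splittings of 1.2–1.9 widths, for benchmark masses between 300 and 800 GeV. This corresponds to 73 MeV–2.9 GeV, which is below the limit of a di-muon fit at each point and far below the 40–50 GeV of earlier benchmarks. The analytic bounds on signal and background also give a $5\sigma$ observation with hadronic decays at $m=455$ GeV for $\sqrt s=1$ TeV and at $m=1.25$ TeV for $\sqrt s=3$ TeV.
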